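\documentclass[10pt,prd,onecolumn,nofootinbib]{revtex4-1}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\XH}{X_\mathrm{H}}
\newcommand{\ECM}{E_\mathrm{CM}}
\newcommand{\tq}{\tilde q}
\newcommand{\be}{\bar\varepsilon}

\begin{document}

\title{Kinematic restrictions on particle collisions near (nearly) extremal black holes:\\
All latitudes and the sharp energy bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Ba\~nados-Silk-West (BSW) effect needs a fine-tuned particle that is actually able to approach the horizon. For charged particles around a general rotating extremal black hole, Hejda and Bi\v c\'ak decided when this is possible in the equatorial plane. For motion in latitude, only a necessary condition has been available, unless the equations of motion separate. We remove the restrictions to equatorial motion, to mirror symmetry and to exact extremality, and we do not assume separability. Two quantities, $\chi$ and $\mu(\vartheta)$, are read off from the horizon geometry and from the charge and angular momentum of the particle. We prove that critical particles can approach the latitude $\vartheta$ if $\chi>\mu(\vartheta)$ and cannot if $\chi<\mu(\vartheta)$. We then maximise the centre-of-mass energy over all pairs of particles with given charges and angular momenta that arrive from a fixed distance with bounded energy. At small distance $r$ from a horizon with small surface gravity $\kappa$, the square of the maximum is asymptotic to an explicit multiple of $(\chi+\sqrt{\chi^2-\mu^2})/(r+2\kappa)$, whatever the ratio of $r$ and $\kappa$. Outside the admissible region the energy stays bounded. The results take a closed form that is common to all electrovacuum horizons with zero cosmological constant. In particular, corotation is never required if the black hole is charged, and the ``mega-BSW'' effect has a nearly extremal counterpart.
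\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Ba\~nados, Silk and West (BSW) \cite{BSW} found that two test particles falling towards an extremal Kerr black hole can collide with arbitrarily high centre-of-mass energy, provided that one of them is fine-tuned (``critical''). It was soon pointed out that the energy is limited once the black hole is not exactly extremal \cite{Berti,JacSot}, unless the fine-tuned particle is created close to the horizon \cite{GP}. Zaslavskii extended the effect to general (``dirty'') rotating black holes \cite{Zasl10} and found its electrostatic analogue \cite{Zasl11}.

Hejda and Bi\v c\'ak \cite{HB} treated rotation and charge together. They assumed an extremal black hole with mirror symmetry and motion in its equatorial plane. The critical particles that can approach the horizon then fill an ``admissible region'' in the plane of specific angular momentum $l$ and specific charge $\tq$, bordered by a branch of a hyperbola. The position of this branch tells whether the particles must corotate, must have a definite sign of charge, or neither. Precise bounds on $l$ and $\tq$ were added in \cite{HLZ}, and motion along the axis was examined in \cite{HBZ}. In all these settings the motion has one degree of freedom and is governed by an effective potential.

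Less is known about motion in latitude. For the Kerr solution, Harada and Kimura \cite{HK11b} used the Carter constant \cite{Carter} to show that critical particles reach only a belt around the equator. The same method works for the Kerr-Newman solution, with neutral \cite{Liu} or charged \cite{Yumisaki} particles. A general black hole has no Carter constant. For this case Zaslavskii \cite{Zasl12a} obtained a belt for neutral particles by requiring a real radial velocity, and Ovcharenko and Zaslavskii \cite{OZ} classified near-horizon expansions of non-equatorial trajectories under a finite force. A real radial velocity at a point is, however, only a necessary condition. It does not show that a trajectory arrives there, since the particle may exchange energy between radial and polar motion and be turned back on the way.

The situation is similar for nearly extremal black holes. The maximum energy for equatorial particles falling from rest at infinity is known for the Kerr solution \cite{JacSot}. For dirty black holes, the scaling $\ECM\propto\kappa^{-1/2}$ with the surface gravity $\kappa$, including its coefficient, has been computed for neutral particles on particular equatorial circular orbits or plunging from them \cite{Zasl12b} (see \cite{HK11a} for the Kerr case). We are not aware of a bound that covers all trajectories in a general black-hole spacetime.

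In the present paper we settle both problems. Our starting point is the known integrability of particle motion in the near-horizon geometry (see, e.g., \cite{Galajinsky,CD}). This is not enough by itself, because a particle may spend an arbitrarily long time near the horizon, and the corrections to that geometry could accumulate. We control them through a suitably rescaled radial momentum, which obeys a Riccati equation that contains neither the distance from the horizon nor the surface gravity at the leading order.

In Section \ref{sec:motion} we set up the equations of motion and derive the Riccati equation. Section \ref{sec:crit} gives the admissible region for arbitrary motion (Result 1). Section \ref{sec:max} contains the main result, the asymptotic value of the maximum collision energy (Result 2). In Section \ref{sec:ev} we evaluate both for electrovacuum black holes. There we also answer two questions left open in \cite{HB}: whether the equatorial case called {\bf 1b2b} can occur, and what becomes of the ``mega-BSW'' effect away from extremality. Two calculations are deferred to Appendix \ref{app}.

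\section{Electrogeodesic motion near (nearly) degenerate horizons}
\label{sec:motion}

\subsection{The spacetimes}

Let us consider a family of stationary, axially symmetric black holes labelled by the surface gravity $\kappa\geqslant0$. We assume that the horizon is a Killing horizon with spherical sections, that the electrostatic potential is constant on it, and that there is no magnetic monopole. In Gaussian null coordinates, with a rescaled affine parameter $r$, the metric and the potential read
\begin{align}
\boldsymbol g&=\Gamma\left(-\Delta\,\dd v^2+2\,\dd v\,\dd r\right)+\gamma_{ab}\left(\dd x^a+rk^a\dd v\right)\left(\dd x^b+rk^b\dd v\right),&\Delta&=2\kappa r+r^2f\ ,\label{metric}\\
\boldsymbol A&=r\hat e\,\dd v+A_a\left(\dd x^a+rk^a\dd v\right).\label{pot}
\end{align}
The horizon lies at $r=0$ and is generated by $\partial_v$. The coordinates $x^a=(\vartheta,\varphi)$ cover the sphere, and $\Gamma(\vartheta)>0$ reflects the scaling of $r$. The fields $f$, $k^a$, $\gamma_{ab}$, $\hat e$ and $A_a$ are axially symmetric, and we take them to be smooth on the sphere and in $(r,\kappa)$, up to and including $r=\kappa=0$. A single extremal black hole is covered by keeping $\kappa=0$ throughout.

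The only further property that we need is
\begin{equation}
f=1\ ,\qquad k^a\partial_a=k\,\partial_\varphi\ ,\qquad\hat e=e\qquad\text{at }r=\kappa=0\ ,\label{struct}
\end{equation}
with \emph{constants} $k$ and $e$. This is the usual $AdS_2$ form of the near-horizon geometry \cite{KLR,KL}. It does not restrict the class of black holes considered in \cite{HB}: we show in Appendix \ref{app:struct}, without any field equations, that it holds for a suitable $\Gamma$ whenever their ansatz extends smoothly through the horizon. In their variables, the lapse, the dragging potential and the electrostatic potential of the extremal black hole are
\begin{equation}
N^2=\Gamma r^2+O(r^3)\ ,\qquad\omega=\omega_\mathrm{H}-kr+O(r^2)\ ,\qquad\phi=\phi_\mathrm{H}-er+O(r^2)\ .\label{dict}
\end{equation}
We assume neither mirror symmetry nor separability.

\subsection{Equations of motion}

A particle with mass $m>0$, charge $\tq m$ and four-velocity $u^\mu$ has the specific canonical momentum $\pi_\mu=u_\mu+\tq A_\mu$. Two of its components are conserved,
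\begin{equation}
\pi_\varphi=l\ ,\qquad-\pi_v=\XH=\varepsilon-\omega_\mathrm{H}l-\tq\phi_\mathrm{H}\ ,
\end{equation}
where $\varepsilon$ is the usual specific energy. Particles with $\XH=0$ are called critical. The radial component $y\equiv\pi_r=\Gamma u^v$ is positive, because $-\partial_r$ is a future-directed null vector. Let us define
\begin{equation}
u_a=\pi_a-\tq A_a\ ,\qquad\hat\chi=k^a\pi_a+\tq\hat e\ ,\qquad X=\XH+r\hat\chi\ ,\qquad U=\Gamma\left(1+\gamma^{ab}u_au_b\right).
\end{equation}
In the parameter $\lambda$ given by $\dd\tau=\Gamma\,\dd\lambda$, the motion is generated by the Hamiltonian $H=\frac12\Gamma(g^{\mu\nu}u_\mu u_\nu+1)$ on its zero level,
\begin{equation}
2H=\Delta y^2-2Xy+U=0\ .\label{shell}
\end{equation}
We see that $X>0$ for $r\geqslant0$. Denoting $\dd/\dd\lambda$ by a prime, we have
\begin{equation}
r'=\Delta y-X\ .\label{req}
\end{equation}

At $r=\kappa=0$ the functions $\hat\chi$ and $U$ reduce to
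\begin{equation}
\chi=kl+e\tq\ ,\qquad K(x,\pi)=\left.U\right|_{r=\kappa=0}\ .\label{chi}
\end{equation}
The first is a constant of motion. The second plays the role of the Carter constant, but it is not conserved in general. Its minimum over the momenta with $\pi_\varphi=l$, at a given latitude, is
\begin{equation}
\mu^2(\vartheta)=\Gamma\left[1+\frac{(l-\tq A_\varphi)^2}{\gamma_{\varphi\varphi}}\right]_{r=\kappa=0}\ .\label{mu}
\end{equation}
At a pole, $\mu^2=\Gamma$ if $l=0$ and $\mu=\infty$ otherwise. With this convention $\mu$ is continuous. Note that $K\geqslant\min\Gamma>0$, and that $K$ is comparable with $1+|\pi|^2$, where $|\pi|$ is the norm of $\pi_a$ on the sphere.

\subsection{The Riccati equation}

The decisive step is the choice of variables
\begin{equation}
\delta=r+2\kappa\ ,\qquad\zeta=\delta\,y\ .\label{zeta}
\end{equation}
To the leading order, $\delta$ is the coordinate distance from the \emph{inner} horizon. From now on we fix $l$ and $\tq$ and work in the range $0\leqslant r\leqslant r_1$, $0\leqslant\kappa\leqslant r_1$, $\delta>0$, where $r_1$ is small. In Appendix \ref{app:eqs} we obtain
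\begin{align}
\zeta'&=-\tfrac12\left(\zeta^2-2\chi\zeta+K\right)+O\!\left(\delta(\zeta^2+K)\right),\label{E1}\\
K'&=O\!\left(\delta\sqrt K(\zeta^2+K)\right),\label{E2}\\
(\ln y)'&=\chi-(r+\kappa)y+O\!\left(\delta(\zeta+\sqrt K)\right)+O(K/y)\ .\label{E3}
\end{align}
The implied constants do not depend on $r_1$, $\kappa$, $\XH$, or on the position and momentum of the particle. For small enough $r_1$, the constraint \eqref{shell} also gives
\begin{equation}
\tfrac12\left(r^2y^2+K\right)\leqslant2\left(\XH+r\chi\right)y\ .\label{ineq}
\end{equation}
Below, $C$ stands for various positive constants.

\section{Kinematics of critical particles}
\label{sec:crit}

In this section we set $\kappa=0$ and $\XH=0$, so that $\zeta=ry$.

\subsection{Motion towards the horizon}

\noindent{\bf Result 1.} {\itshape
(a) If $\chi<\mu(\vartheta)$, the circle of latitude $\vartheta$ on the horizon has a neighbourhood that no critical particle with the given $l$ and $\tq$ enters.

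(b) For each $\eta>0$ there is $r_1>0$ with the following property. Suppose that a critical particle has $r'<0$ and $\sqrt K\leqslant\chi-\eta$ at one event with $0<r\leqslant r_1$. Then it has come monotonically from $r=r_1$, and it approaches the horizon in infinite proper time. Moreover, $K$ tends to a limit $K_\infty<\chi^2$, and $r\exp(\lambda\sqrt{\chi^2-K_\infty})$ tends to a positive constant.

(c) If $\chi>\mu(\vartheta)$, such a particle passes through the point $(r,\vartheta)$ for every sufficiently small $r>0$.}
\medskip

Equations \eqref{shell} and \eqref{req} now become
\begin{equation}
f\zeta^2-2\hat\chi\zeta+U=0\ ,\qquad\frac{r'}{r}=f\zeta-\hat\chi=\pm\sqrt{\hat\chi^2-fU}\ .\label{crit}
\end{equation}
For (a), note that \eqref{ineq} reads $\zeta^2+K\leqslant4\chi\zeta$, so $\zeta$ and $K$ are bounded. Suppose that critical particles pass through points with $r_n\to0$ and $\vartheta_n\to\vartheta$. Along a subsequence, $\zeta_n\to\zeta_*\geqslant0$ and $K_n\to K_*\geqslant\mu^2(\vartheta)>0$, and \eqref{crit} gives $\zeta_*^2-2\chi\zeta_*+K_*=0$. This requires $\chi\geqslant\sqrt{K_*}\geqslant\mu(\vartheta)$, which proves (a).

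For (b), we have $\chi^2-K\geqslant\eta^2$ at the given event. Let us follow the particle in either direction of time, as long as $r\leqslant r_1$ and $\chi^2-K\geqslant\eta^2/2$. On this stretch $K$ and $\zeta$ are bounded. Hence $K'=O(r)$ by \eqref{E2}, and
\begin{equation}
\hat\chi^2-fU=\chi^2-K+O(r)\geqslant\eta^2/4
\end{equation}
for small $r_1$. The sign in \eqref{crit} therefore cannot change, and $-Cr\leqslant r'\leqslant-\eta r/2$. It follows that $|\dd K/\dd r|\leqslant C/\eta$. The total change of $K$ is thus at most $Cr_1/\eta$, which is less than $\eta^2/2$ for small $r_1$. So the condition on $K$ never fails, and the stretch extends from $r=r_1$ to $r\to0$, with $\lambda\to\infty$. Since $r$ decays exponentially, $K=K_\infty+O(r)$. Then $r'/r+\sqrt{\chi^2-K_\infty}=O(r)$ is integrable in $\lambda$, which gives the last assertion of (b).

For (c), we choose $\pi_a$ so that $K=\mu^2(\vartheta)$, take the smaller root $\zeta$ of \eqref{crit}, which is positive, and apply (b) with $\eta=\chi-\mu(\vartheta)$.

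Part (a) is the charged version of the necessary condition of \cite{Zasl12a}. Parts (b) and (c) show that it is also sufficient, apart from the borderline $\chi=\mu(\vartheta)$. They show as well that all critical initial data in an open set lead to the horizon. Thus $\XH=0$ is the only fine-tuning needed, even if the motion is not integrable.

\subsection{The admissible region}

By Result 1, the admissible region in the $l\tq$ plane is
\begin{equation}
kl+e\tq>\min_\vartheta\mu(\vartheta)\ .\label{adm}
\end{equation}
Comparison with \eqref{dict} shows that the hyperbola branch of \cite{HB} is the curve $\chi=\mu(\pi/2)$. The full region is the union of the regions cut off by the branches $\chi=\mu(\vartheta)$ at all latitudes. Let us see how this changes the restrictions on signs. All coefficients in the rest of this section are taken at $r=\kappa=0$.

\emph{The sign of $l$ is restricted only if $e=0$.} If $e=0$, \eqref{adm} requires $kl>0$. If $e\neq0$, let us fix any $l$, send $e\tq\to+\infty$, and choose a latitude at a distance $d\propto|\tq|^{-1/2}$ from a pole. There $A_\varphi=O(d^2)$, and $\gamma_{\varphi\varphi}$ is comparable with $d^2$. Hence $\mu=O(|\tq|^{1/2})$, whereas $\chi$ grows linearly in $|\tq|$. Every value of $l$ therefore occurs in the admissible region. (For $l=0$, compare the axial motion in \cite{HBZ}.) The constant $e$ is proportional to the radial electric field at the poles. So the cases {\bf 2b} and {\bf 2c} of \cite{HB}, in which $l$ has a prescribed sign, are artefacts of equatorial motion unless this field vanishes.

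\emph{A charge $\tq$ is admissible for some $l$ if and only if, at some latitude,}
\begin{equation}
k^2\gamma_{\varphi\varphi}>\Gamma\qquad\text{or}\qquad\tq\left(e+kA_\varphi\right)>\sqrt{\Gamma-k^2\gamma_{\varphi\varphi}}\ .\label{qcond}
\end{equation}
Indeed, with $w=l-\tq A_\varphi$ we have
\begin{equation}
\chi-\mu=\tq\left(e+kA_\varphi\right)-\left[\sqrt{\Gamma\left(1+w^2/\gamma_{\varphi\varphi}\right)}-kw\right].
\end{equation}
The infimum of the square bracket over $w$ is $-\infty$ if $k^2\gamma_{\varphi\varphi}>\Gamma$, and $\sqrt{\Gamma-k^2\gamma_{\varphi\varphi}}$ otherwise. On the equator, \eqref{qcond} reproduces the bound found in \cite{HLZ}.

\section{The maximum collision energy}
\label{sec:max}

Let us now allow $\kappa\geqslant0$ and drop the assumption that the particles are critical. We fix a launch radius $r_1$ and a number $X_*>0$, both independent of $\kappa$. We call a particle \emph{direct} at a given event if
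\begin{itemize}
\item its energy obeys $\XH\leqslant X_*$, and
\item its worldline, followed to the past from this event, stays in $0\leqslant r\leqslant r_1$ until it reaches $r=r_1$.
\end{itemize}
Every particle with $\XH\leqslant X_*$ that has arrived from far away is direct. It may have turned around any number of times, and it may be outgoing at the event, as in Schnittman's process \cite{Schnittman}. The definition excludes particles created close to the horizon and particles emerging from a white hole.

Take two species with parameters $(m_i,l_i,\tq_i)$, $i=1,2$. We denote by $\mathcal E(r,\vartheta;\kappa)$ the supremum of the centre-of-mass energy $\ECM$ over all pairs of direct particles of these species that meet at $(r,\vartheta)$. For each species we put
\begin{equation}
\beta(\vartheta)=\begin{cases}\chi+\sqrt{\chi^2-\mu^2(\vartheta)}&\text{if }\chi\geqslant\mu(\vartheta)\ ,\\0&\text{if }\chi<\mu(\vartheta)\ .\end{cases}\label{beta}
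\end{equation}

\noindent{\bf Result 2.} {\itshape
Let $\mu_i(\vartheta)$ be finite and different from $\chi_i$ for $i=1,2$. Then, for every sufficiently small $r_1$,
\begin{equation}
\lim_{(r,\kappa)\to(0,0)}\left(r+2\kappa\right)\mathcal E^2(r,\vartheta;\kappa)=\frac{2m_1m_2X_*}{\Gamma(\vartheta)}\,\max\left\{\beta_1(\vartheta),\beta_2(\vartheta)\right\}.\label{main}
\end{equation}
The limit is taken over $r\geqslant0$ and $\kappa\geqslant0$ in any manner. If $\chi_i<\mu_i(\vartheta)$ for both species, $\mathcal E$ itself stays bounded in this limit. If $\chi_i<\min\mu_i$ for both species, $\ECM$ is bounded in the whole region $r\leqslant r_1$, uniformly in $\kappa$. The upper bound in \eqref{main} holds also when $\chi_i=\mu_i(\vartheta)$.}
\medskip

We first bound the radial momentum of one particle, then translate this into a bound on $\ECM$, and finally show that the bound is attained.

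\subsection{The radial momentum of a direct particle}
\label{sec:rad}

At the launch radius we have $\delta\leqslant3r_1$, so \eqref{ineq} gives
\begin{equation}
\zeta\leqslant Z\equiv12\left(X_*/r_1+|\chi|\right).\label{Z}
\end{equation}
For small $r_1$, equation \eqref{E1} implies $\zeta'\leqslant-\frac14(\zeta^2+K)+\chi\zeta$, which is negative for $\zeta\geqslant4|\chi|$. Hence \eqref{Z} holds along the whole worldline of a direct particle. In the rest of this subsection and in the next one, constants may depend on $r_1$ and $X_*$, but not on $\kappa$.

Next, let us consider any sequence of direct particles and events, in spacetimes with arbitrary $\kappa_n\in[0,r_1]$, such that $y_n\to\infty$. By \eqref{Z}, $\delta_n\to0$. We do not know yet that $K_n$ is bounded, so we use the variable $b=1/K$. After passing to a subsequence, we may assume that $\zeta_n\to\zeta_*$, $b_n\to b_*$ and $\vartheta_n\to\vartheta$. We claim that
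\begin{equation}
b_*>0\ ,\qquad\chi\geqslant\mu(\vartheta)\ ,\qquad\zeta_*\leqslant\beta(\vartheta)\ .\label{key}
\end{equation}

To see this, we follow each particle to the past using the parameter $\sigma$, where $\dd\sigma=-K\,\dd\lambda$ and $\sigma=0$ at the chosen event. As $\zeta$ and $b$ are bounded, \eqref{E1}--\eqref{E3} become
\begin{equation}
\frac{\dd\zeta}{\dd\sigma}=\frac12\left[1+b\left(\zeta^2-2\chi\zeta\right)\right]+O(\delta)\ ,\qquad
\frac{\dd b}{\dd\sigma}=O(\delta)\ ,\qquad
\frac{\dd\ln y}{\dd\sigma}=O\!\left(1+\frac1y\right).\label{sigma}
\end{equation}
Fix any $T>0$. For large $n$, the last equation gives $y\geqslant y_n\mathrm e^{-CT}$ on $0\leqslant\sigma\leqslant T$. Since $y\leqslant Z/r_1$ at the launch radius, the particle does not get there within this interval. Furthermore, $\delta\leqslant Z/y$ tends to zero uniformly on it. By Gronwall's inequality, the functions $\zeta(\sigma)$ converge uniformly on $[0,T]$ to the solution of
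\begin{equation}
\frac{\dd\zeta}{\dd\sigma}=p(\zeta)\equiv\frac12\left[1+b_*\left(\zeta^2-2\chi\zeta\right)\right],\qquad\zeta(0)=\zeta_*\ .
\end{equation}
Because $T$ is arbitrary, this solution remains in $[0,Z]$ for all $\sigma\geqslant0$.

The polynomial $p$ is positive for large arguments. If it had no zero in $[\zeta_*,\infty)$, it would have a positive lower bound on $[\zeta_*,Z]$, and the solution would exceed $Z$. Hence $p$ has a zero not smaller than $\zeta_*\geqslant0$. This excludes $b_*=0$. With $K_*=1/b_*$, it also forces $\chi\geqslant\sqrt{K_*}$ and $\zeta_*\leqslant\chi+\sqrt{\chi^2-K_*}$. Finally, $K_*\geqslant\mu^2(\vartheta)$, and \eqref{key} follows.

Let us list the consequences for direct particles.
\begin{enumerate}
\item $K$ is uniformly bounded. Otherwise \eqref{ineq} and \eqref{Z} would give a sequence with $y_n\to\infty$ and $b_*=0$.
\item If $\chi<\mu(\vartheta)$, then $y$ is uniformly bounded at the latitude $\vartheta$. If $\chi<\min\mu$, it is uniformly bounded everywhere.
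\item At the latitude $\vartheta$ we have $\limsup\zeta\leqslant\beta(\vartheta)$ for $\delta\to0$, uniformly over the particles. Indeed, $\zeta\to0$ along sequences with bounded $y$, and \eqref{key} applies to sequences with $y\to\infty$.
\end{enumerate}

\subsection{The upper bound}

The centre-of-mass energy is given by $\ECM^2=m_1^2+m_2^2-2m_1m_2g^{\mu\nu}u_{1\mu}u_{2\nu}$. For the metric \eqref{metric} this reads
\begin{equation}
\ECM^2=m_1^2+m_2^2+2m_1m_2\left[\frac{X_1y_2+X_2y_1-\Delta y_1y_2}{\Gamma}-\gamma^{ab}u_{1a}u_{2b}\right].
\end{equation}
For direct particles, the last term is bounded by item 1, and $\Delta y_1y_2\leqslant C\zeta_1\zeta_2$ is bounded by \eqref{Z}. Thus
\begin{equation}
\ECM^2=\frac{2m_1m_2}{\Gamma}\left(X_1y_2+X_2y_1\right)+O(1)\ .\label{ecm}
\end{equation}
By \eqref{shell}, each $X_iy_i=\frac12(\Delta y_i^2+U_i)$ is bounded. The two positive terms in \eqref{ecm} therefore have a bounded product, so the smaller of them is bounded. In the larger one we use $X_i\leqslant X_*+Cr$ and $ry_j\leqslant Z$. The result is
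\begin{equation}
\ECM^2\leqslant\frac{2m_1m_2X_*}{\Gamma}\max\{y_1,y_2\}+C\ .
\end{equation}
Items 2 and 3 now give the upper bound in \eqref{main}, together with both statements on bounded energy. This also completes the proof for $\beta_1=\beta_2=0$, given that direct particles exist at the point in question, which we check next.

\subsection{Trajectories attaining the bound}

We prescribe the momenta at the collision point and follow the particles to the past, using the parameter $s=-\lambda$. They cannot leave the region $r\geqslant0$ in this direction, since $r'=-X<0$ at $r=0$. We write $\mu$ for the value at the latitude of the collision.

\emph{The usual particle.} For either species, let us take $\XH=X_*$, $K=\mu^2$ and the ingoing root of \eqref{shell},
\begin{equation}
y=\frac{U}{X+\sqrt{X^2-\Delta U}}\ ,\qquad r'=-\sqrt{X^2-\Delta U}\ .
\end{equation}
As long as $K\leqslant\mu^2+1$ and $r\leqslant r_1$, with $r_1$ small, we have $r'\leqslant-X_*/2$. Moreover, $y$ is bounded and $K'=O(r_1)$. Hence $K$ changes only by $O(r_1^2)$ before the particle reaches $r_1$, and the particle is direct.

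\emph{The nearly critical particle.} Let $\chi>\mu$ for the species with the larger $\beta$, and put
\begin{equation}
\nu=\sqrt{\chi^2-\mu^2}\ ,\qquad\zeta_\pm=\chi\pm\nu>0\ ,\qquad\eta=\tfrac14\min\{\nu,\zeta_-\}\ .
\end{equation}
Choose any $\zeta_0\in(\zeta_-,\zeta_+)$, and prescribe $K=\mu^2$ and $y=\zeta_0/\delta$ at the collision point. The constraint \eqref{shell} then fixes $\XH=O(\delta)$, so $\XH\leqslant X_*$ for small $\delta$. We show that this particle is direct for all sufficiently small $\delta$, with $r_1$ independent of $\zeta_0$. While $\zeta$ and $K$ are bounded, and $\zeta$ is bounded away from zero, we have $1/y=O(\delta)$ and
\begin{equation}
\frac{\dd\zeta}{\dd s}=\frac12(\zeta-\zeta_-)(\zeta-\zeta_+)+\frac12\left(K-\mu^2\right)+O(\delta)\ ,\qquad
\frac{\dd K}{\dd s}=O(\delta)\ ,\qquad
\frac{\dd\ln y}{\dd s}=(r+\kappa)y-\chi+O(\delta)\ .\label{back}
\end{equation}

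The first stage lasts a bounded time. Without the error terms, $K=\mu^2$ and $\zeta$ decreases from $\zeta_0$ towards $\zeta_-$. It is within $\eta/2$ of $\zeta_-$ after some time $T(\zeta_0)$. In the exact system, $\ln y$ changes by a bounded amount during this time, as long as $\zeta_-/2\leqslant\zeta\leqslant\zeta_+$ and $|K-\mu^2|\leqslant1$. So $\delta=\zeta/y$ stays within a constant factor of its initial value. By Gronwall's inequality, if this value is small enough, the exact solution stays in the stated range, and at $s=T$ it satisfies $|\zeta-\zeta_-|<\eta$ and $|K-\mu^2|<\eta\nu/4$.

The second stage may be arbitrarily long. We claim that the solution stays in the box
\begin{equation}
|\zeta-\zeta_-|\leqslant\eta\ ,\qquad|K-\mu^2|\leqslant\eta\nu/2\label{box}
\end{equation}
for as long as $r\leqslant r_1$. On the two sides $\zeta=\zeta_-\pm\eta$, the first term in $\dd\zeta/\dd s$ points into the box and has a magnitude of at least $7\eta\nu/8$. The remaining terms are at most $\eta\nu/4+Cr_1$. Hence the solution cannot leave through these sides if $r_1$ is small. Inside the box we use $(r+\kappa)y\leqslant\zeta$ to get
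\begin{equation}
\frac{\dd\ln y}{\dd s}\leqslant-\nu+\eta+Cr_1\leqslant-\frac\nu2\ .\label{decay}
\end{equation}
Since $\zeta$ varies by less than a factor of two, it follows that $\delta(s)\leqslant2\delta(s_1)\mathrm e^{-\nu(s_1-s)/2}$ for $T\leqslant s\leqslant s_1$. Therefore
\begin{equation}
\left|K(s_1)-K(T)\right|\leqslant C\int_T^{s_1}\delta\,\dd s\leqslant\frac{12\,Cr_1}{\nu}\ .
\end{equation}
This is less than $\eta\nu/4$ for small $r_1$, however long the stage lasts, and the claim is proved. The constants here refer only to the box \eqref{box}, so the choice of $r_1$ does not depend on $\zeta_0$. By \eqref{decay}, $\delta$ grows exponentially with $s$. The particle thus reaches $r=r_1$ at a finite $s$, and it is direct.

Let this particle collide with the usual particle of the other species. Then \eqref{ecm} gives $\delta\ECM^2\to2m_1m_2X_*\zeta_0/\Gamma$. As $\zeta_0$ can be arbitrarily close to $\zeta_+=\beta$, the proof of Result 2 is complete.

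\subsection{Remarks}

The two fixed points $\zeta_\pm$ have a simple meaning. For $\kappa=0$ they are the ingoing and the outgoing root of \eqref{crit}, and $\zeta_+$ gives the equatorial energy of the Schnittman process found in \cite{HLZ}. For $r=0$ and neutral equatorial particles, \eqref{main} agrees with the energy computed in \cite{Zasl12b} for a plunge from the marginally bound orbit. Result 2 shows that these are the two ends of one formula, that the formula holds at every latitude, and that no direct trajectory does better.

The dependence on coordinates can be removed. To the leading order the lapse obeys $N^2=\Gamma r(r+2\kappa)$, so that $r+2\kappa$ may be replaced in \eqref{main} by $\kappa+\sqrt{\kappa^2+N^2/\Gamma}$.

The proofs of Results 1 and 2 do not use the dimension or the topology of the horizon section, only its compactness. They apply whenever \eqref{metric}--\eqref{struct} hold with $k\partial_\varphi$ replaced by a constant combination $k^I\partial_{\varphi^I}$ of commuting rotational symmetries. One then has $\chi=k^Il_I+e\tq$, and $\mu^2$ is the minimum of $K$ at given $l_I$.

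\section{Results for electrovacuum black holes}
\label{sec:ev}

The quantities $\Gamma$, $\chi$ and $\mu$ depend only on the near-horizon geometry of the extremal black hole. This allows us to use the following uniqueness theorem \cite{LP,KL,CKL}: in Einstein-Maxwell theory with zero cosmological constant, a smooth, axially symmetric degenerate horizon with spherical sections has the near-horizon metric and Maxwell field of an extremal Kerr-Newman solution.

The formulae in Sections \ref{sec:evadm} and \ref{sec:mega} therefore hold for \emph{every} such black hole that is electrovacuum near its horizon. It may be surrounded by distant matter or immersed in a strong magnetic field (cf. \cite{BH15}). In general, $a\geqslant0$ and $Q$ are the parameters of the matching Kerr-Newman horizon, and $M=\sqrt{a^2+Q^2}$ need not be the mass.

\subsection{The admissible region}
\label{sec:evadm}

With $R^2=M^2+a^2$ and $z=\sin^2\vartheta$, the horizon data are
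\begin{equation}
\Gamma=R^2-a^2z\ ,\qquad\gamma_{\varphi\varphi}=\frac{R^4z}{\Gamma}\ ,\qquad A_\varphi=\frac{QMaz}{\Gamma}\ ,\qquad k=\frac{2aM}{R^2}\ ,\qquad e=\frac{Q^3}{R^2}\ .\label{data}
\end{equation}
Let us abbreviate $\be=(al+\tq QM)/R^2$, which is the critical energy for the Kerr-Newman solution itself. Then $\Gamma(l-\tq A_\varphi)=R^2(l-a\be z)$, and \eqref{chi} and \eqref{mu} become
\begin{equation}
\chi=\frac{Q^2\be+al}{M}\ ,\qquad\mu^2=R^2-2a\be l+\frac{l^2}{z}+a^2\left(\be^2-1\right)z\ .\label{chimu}
\end{equation}
The inequality $\chi>\mu$ is the one obtained by separation of variables for the Kerr-Newman solution \cite{Yumisaki}. We have shown that it persists when separability is lost.

If $l^2\geqslant a^2(\be^2-1)$, the minimum of $\mu$ lies on the equator. Otherwise it lies at $z=|l|/(a\sqrt{\be^2-1})$. The admissible region \eqref{adm} is thus
\begin{equation}
\frac{Q^2\be+al}{M}>\begin{cases}\sqrt{M^2+(l-a\be)^2}&\text{if }l^2\geqslant a^2(\be^2-1)\ ,\\[1ex]
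\sqrt{R^2-2a\be l+2a|l|\sqrt{\be^2-1}}&\text{if }l^2<a^2(\be^2-1)\ .\end{cases}\label{evadm}
\end{equation}
The first line is the hyperbola branch of \cite{HB}. The second line enlarges the region whenever $aQ\neq0$. For example, at $l=0$ it admits all $\be>MR/Q^2$, whereas equatorial motion needs $Q^2\be/M>\sqrt{M^2+a^2\be^2}$, which is strictly stronger. For $|\be|\leqslant1$ only the first line applies. The restrictions found in \cite{HB} for bound and marginally bound particles therefore hold for non-equatorial motion as well.

Since $e\neq0$ for $Q\neq0$, counterrotating critical particles can approach \emph{any} charged horizon of this class. As for the charge, the first inequality in \eqref{qcond} reads $2aM\sqrt z>R^2-a^2z$, which can be satisfied precisely for $a>M/2$. In the second one, $e+kA_\varphi=Q(Q^2+a^2z)/\Gamma$ has the sign of $Q$. Lastly, $\chi>0$ excludes particles that have both $l\leqslant0$ and $\tq Q\leqslant0$. We collect the outcome in Table \ref{tab}. The transition at the ``golden'' black hole of \cite{HB} disappears, while the one at $a/M=1/2$ remains.

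\begin{table}
\caption{Restrictions on the signs of $l$ and $\tq$ for critical particles approaching an extremal electrovacuum horizon.}
\label{tab}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{c|c|c}
Horizon&Equatorial motion \cite{HB}&Arbitrary motion\\
\hline\hline
$a/M=1$&$l>0$&$l>0$\\
$(\sqrt5-1)/2\leqslant a/M<1$&$l>0$&$l>0$ or $\tq Q>0$\\
$1/2<a/M<(\sqrt5-1)/2$&$l>0$ or $\tq Q>0$&$l>0$ or $\tq Q>0$\\
$0\leqslant a/M\leqslant1/2$&$\tq Q>0$&$\tq Q>0$
\end{tabular}
\end{table}

\subsection{Special cases}

\subsubsection{Kerr solution}

This case provides two checks. For $Q=0$ we have $a=M$ and $\chi=l=2M\be$. The condition $\chi>\mu$ becomes $(1-\be^2)z^2+2(4\be^2-1)z-4\be^2>0$, which is the belt of Harada and Kimura \cite{HK11b}.

Next, consider equatorial collisions on the horizon of a Kerr black hole with spin $M(1-\epsilon)$, so that $\kappa\approx\sqrt{2\epsilon}/(2M)$. For $l_1=2M$ we get $\beta_1=(2+\sqrt2)M$. The most strongly counterrotating particle captured from rest at infinity has $l_2=-2(1+\sqrt2)M$, which gives $\XH=2+\sqrt2$. With this value of $X_*$ and equal masses, \eqref{main} yields $\mathcal E\approx2^{1/4}(2+\sqrt2)\,m\,\epsilon^{-1/4}\approx4.06\,m\,\epsilon^{-1/4}$. This is the result of Jacobson and Sotiriou \cite{JacSot}.

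\subsubsection{Kerr-Newman-anti-de Sitter solution}

In the equatorial case {\bf 1b2b} of \cite{HB}, the signs of both $l$ and $\tq$ are prescribed. This happens when the coefficients of $l^2$ and $\tq^2$ in $\chi^2-\mu^2(\pi/2)$ are both negative. The case does not arise for the Kerr-Newman solution and hence, by uniqueness, for any horizon of Section \ref{sec:evadm}. It does arise with a negative cosmological constant $-3/\ell^2$.

For the Kerr-Newman-anti-de Sitter solution \cite{CCK}, with the Boyer-Lindquist radius $\rho$ and $L=(1-a^2/\ell^2)\,l$, equatorial motion obeys
\begin{equation}
\rho^4\left(\frac{\dd\rho}{\dd\tau}\right)^2=\left[\varepsilon(\rho^2+a^2)-aL-\tq Q\rho\right]^2-\Delta_\rho\left[\rho^2+(L-a\varepsilon)^2\right].
\end{equation}
Here $\Delta_\rho=(\rho^2+a^2)(1+\rho^2/\ell^2)-2m_0\rho+Q^2$, and $m_0$ is the mass parameter. At a degenerate horizon $\rho_0$ we have $\Delta_\rho\approx D(\rho-\rho_0)^2$, where
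\begin{equation}
D=1+\frac{a^2+6\rho_0^2}{\ell^2}\ ,\qquad Q^2=\rho_0^2-a^2+\frac{\rho_0^2(a^2+3\rho_0^2)}{\ell^2}\ .
\end{equation}
Inserting the critical energy $\varepsilon=(aL+\tq Q\rho_0)/(\rho_0^2+a^2)$, we find the equatorial admissible region
\begin{equation}
2a\rho_0L+(\rho_0^2-a^2)\,\tq Q>\rho_0\sqrt D\,\sqrt{(\rho_0^2+a^2)^2+(\rho_0L-a\tq Q)^2}\ .
\end{equation}
After squaring, the coefficients of $L^2$ and $(\tq Q)^2$ are $\rho_0^2(4a^2-D\rho_0^2)$ and $(\rho_0^2-a^2)^2-Da^2\rho_0^2$. For $\rho_0^2=3a^2$, both are positive multiples of $\frac43-D$, and $D=1+19a^2/\ell^2$. Thus the case {\bf 1b2b} occurs for $\rho_0^2=3a^2$ and $1/57<a^2/\ell^2<1$, where also $Q^2>0$. Since $e\propto Q(\rho_0^2-a^2)\neq0$, the restriction on the sign of $l$ is again lifted off the equator.

\subsection{The mega-BSW effect for nearly extremal black holes}
\label{sec:mega}

Let us return to zero cosmological constant and assume $aQ\neq0$. Hejda and Bi\v c\'ak noticed that, for small $Q$, admissible particles with $\be\leqslant1$ can have enormous angular momenta. They asked for an analogue of this behaviour for nearly extremal black holes. Result 2 provides it, as we can maximise $\beta/\Gamma$ over all species with a given $\be\in(|Q|/M,1]$.

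By \eqref{data} and \eqref{chimu}, both $\mu$ and $\Gamma$ are then smallest on the equator, so we put $z=1$. With $j=l-a\be$, we have $\chi=M\be+aj/M$ and $\mu^2=M^2+j^2$. The equation $\beta^2-2\chi\beta+\mu^2=0$ can be written as
\begin{equation}
\left(j-\frac{a\beta}{M}\right)^2+\frac{Q^2}{M^2}\beta^2-2M\be\beta+M^2=0\ .
\end{equation}
Hence $\beta$ cannot exceed
\begin{equation}
\beta_\mathrm{max}=\frac{M^3}{Q^2}\left(\be+\sqrt{\be^2-\frac{Q^2}{M^2}}\right).
\end{equation}
This value is attained for $j=a\beta_\mathrm{max}/M$. It is indeed the larger root there, because $\beta_\mathrm{max}-\chi=\sqrt{M^2\be^2-Q^2}>0$.

For $\be=1$ we get $\beta_\mathrm{max}=M^2/(M-a)$, at $l=a+aM/(M-a)$. Let the second species have $\beta_2=0$, for example $l_2=\tq_2=0$. For collisions on the equator of the horizon, \eqref{main} becomes
\begin{equation}
\lim_{\kappa\to0}\kappa\,\mathcal E^2=\frac{m_1m_2X_*}{M-a}\ .\label{mega}
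\end{equation}
In the vacuum case with $\be=1$, the factor $1/(M-a)$ is replaced by $(2+\sqrt2)/M$. A small charge of the black hole thus raises $\mathcal E^2$, at the same $\kappa$ and $X_*$, by a factor of about $(2-\sqrt2)M^2/Q^2$. The optimal particles have $l\approx2M^3/Q^2$ and $\tq\approx-2M^3/Q^3$. The limit $\kappa\to0$ is taken first, so \eqref{mega} makes no statement about $Q\to0$ at a fixed $\kappa$.

\section{Summary and conclusion}

We have examined collisions of charged test particles, moving in all three spatial directions, near a general stationary, axially symmetric black hole that is extremal or nearly so. The kinematics is decided by comparing $\chi=kl+e\tq$ with the function $\mu(\vartheta)$ of \eqref{mu}.

For an extremal black hole, critical particles reach the latitudes with $\chi>\mu$ and avoid those with $\chi<\mu$. The admissible region \eqref{adm} contains the equatorial region of \cite{HB}. For every rotating and charged electrovacuum horizon with zero cosmological constant it is strictly larger, and it is given by \eqref{evadm}. The sign of the angular momentum is restricted only if the radial electric field vanishes at the poles.

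The same criterion governs all particles arriving from a fixed distance, whether fine-tuned or not. If neither species is admissible or on the border, the collision energy is bounded uniformly in the surface gravity. At latitudes with $\chi>\mu$, its maximum follows the law \eqref{main}, which joins the extremal and the nearly extremal regimes. For weakly charged black holes this law gives the enhancement \eqref{mega}.

Some limitations should be stated. On the borderline $\chi=\mu$ we have only an upper bound, since higher derivatives of the fields matter there, as they already do on the equator \cite{HB}. The upper bounds apply to particles coming from any distance. The trajectories that attain them are traced back only to a fixed radius $r_1$, and their continuation to infinity depends on the far zone of the particular spacetime. Smoothness of the horizon is a genuine assumption, as some deformed extremal black holes violate it \cite{HKS}. Finally, we have neglected back-reaction and radiation, and we have not considered the escape of the collision products.

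\appendix

\section{Auxiliary calculations}
\label{app}

\subsection{The near-horizon structure \eqref{struct}}
\label{app:struct}

Property \eqref{struct} is known to follow from the field equations in a large class of theories \cite{KLR}, and related regularity conditions for dirty black holes were obtained in \cite{TZ}. For completeness, we derive it from the ansatz of \cite{HB}. Let $\kappa=0$, and let $\boldsymbol\xi$ and $\boldsymbol\psi$ be the one-forms dual to $\partial_v$ and $\partial_\varphi$. The ansatz says that the orbits of the two Killing vectors have orthogonal two-surfaces, on which $\boldsymbol F=\dd\boldsymbol A$ vanishes:
\begin{equation}
\boldsymbol\xi\wedge\boldsymbol\psi\wedge\dd\boldsymbol\xi=\boldsymbol\xi\wedge\boldsymbol\psi\wedge\dd\boldsymbol\psi=\boldsymbol\xi\wedge\boldsymbol\psi\wedge\boldsymbol F=0\ .\label{circ}
\end{equation}
It also says that $N^2=-g_{vv}+g_{v\varphi}^2/g_{\varphi\varphi}$ has a double zero, with a positive coefficient, on the horizon.

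The substitution $r=\mathrm e^{h(\vartheta)}\bar r$ preserves the form of \eqref{metric} and \eqref{pot}. It multiplies $\Gamma$ by $\mathrm e^h$, and it adds $\partial_ah$ to $\gamma_{ab}k^b/\Gamma$ on the horizon. By solving a Poisson equation on the sphere, we can make $k^a/\Gamma$ divergence-free. A smooth, axially symmetric, divergence-free vector field on the sphere has no $\vartheta$ component. Hence $k^a\partial_a=k(\vartheta)\partial_\varphi$ on the horizon. Then $N^2=\Gamma r^2f+O(r^3)$, and so $f>0$.

Now let us rescale $(v,r)\to(v/c,cr)$ and send $c\to0$. The metric and the potential converge smoothly to \eqref{metric} and \eqref{pot} with all coefficients evaluated at $r=0$. Conditions \eqref{circ} are homogeneous in $\boldsymbol\xi$, so they hold in the limit. After a $\vartheta$-dependent shift of $\varphi$, which makes $\gamma_{ab}$ diagonal, the orthogonal complement of the orbits for $r>0$ is spanned by $\partial_\vartheta$ and
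\begin{equation}
Y=\partial_r+\frac{\partial_v-rk\,\partial_\varphi}{r^2f}\ .
\end{equation}
Their commutator is
\begin{equation}
[\partial_\vartheta,Y]=\frac{1}{r^2}\,\partial_\vartheta\!\left(\frac1f\right)\partial_v-\frac1r\,\partial_\vartheta\!\left(\frac kf\right)\partial_\varphi\ .
\end{equation}
It is tangent to the orbits, which are timelike. By \eqref{circ} it is also orthogonal to them, so it vanishes. Thus $f$ and $k$ are constant. Then $\boldsymbol F(\partial_\vartheta,Y)=\partial_\vartheta\hat e/(rf)$, and the last condition in \eqref{circ} makes $\hat e$ constant. A constant rescaling of $r$ finally sets $f=1$.

\subsection{Equations \eqref{E1}--\eqref{ineq}}
\label{app:eqs}

By smoothness and \eqref{struct},
\begin{equation}
f-1=O(\delta)\ ,\qquad\hat\chi-\chi=O(\delta\sqrt K)\ ,\qquad U-K=O(\delta K)\ ,\label{est}
\end{equation}
while $\partial_rf=O(1)$, $\partial_r\hat\chi=O(\sqrt K)$ and $\partial_rU=O(K)$. Hamilton's equation for $y$ is
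\begin{equation}
y'=-\left(\kappa+rf+\tfrac12r^2\partial_rf\right)y^2+\left(\hat\chi+r\partial_r\hat\chi\right)y-\tfrac12\partial_rU\ .\label{yeq}
\end{equation}
Dividing by $y$ and using $ry\leqslant\zeta$, we obtain \eqref{E3}.

Equations \eqref{req} and \eqref{shell} give $r'y=\frac12(\Delta y^2-U)$, which eliminates $\XH$. Therefore
\begin{equation}
\zeta'=r'y+\delta y'=\left[\tfrac12\Delta-\delta\left(\kappa+rf+\tfrac12r^2\partial_rf\right)\right]y^2+\left(\hat\chi+r\partial_r\hat\chi\right)\zeta-\tfrac12U-\tfrac12\delta\,\partial_rU\ .
\end{equation}
For $f\equiv1$ we have $\Delta=r\delta$, and the square bracket equals $\frac12r\delta-\delta(\kappa+r)=-\frac12\delta^2$. In general it differs from this value by $O(\delta^3)$. Together with \eqref{est}, this gives \eqref{E1}.

The function $K$ depends only on $(x^a,\pi_a)$. In terms of the Poisson bracket on the cotangent bundle of the sphere,
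\begin{equation}
K'=\tfrac12r^2y^2\{K,f-1\}-ry\,\{K,\hat\chi-k\pi_\varphi-e\tq\}+\tfrac12\{K,U-K\}\ .
\end{equation}
Here we used that $\kappa$, $\XH$, $k$ and $e$ are constant on the sphere, and that $\{K,\pi_\varphi\}=0$. The second arguments of the three brackets are polynomials in $\pi_a$ of degrees at most $0$, $1$ and $2$. Their coefficients, and the angular derivatives of these, are $O(\delta)$. The brackets are thus $O(\delta K^{1/2})$, $O(\delta K)$ and $O(\delta K^{3/2})$, and \eqref{E2} follows.

Lastly, \eqref{shell} and \eqref{est} give
\begin{equation}
2(\XH+r\chi)y=\Delta y^2+U-2ry(\hat\chi-\chi)\geqslant(1-C\delta)\left(r^2y^2+K\right),
\end{equation}
which implies \eqref{ineq} for small $r_1$.

\begin{thebibliography}{99}

\bibitem{BSW} M. Ba\~nados, J. Silk, S. M. West, Kerr black holes as particle accelerators to arbitrarily high energy, Phys. Rev. Lett. {\bf 103}, 111102 (2009), arXiv:0909.0169.

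\bibitem{Berti} E. Berti, V. Cardoso, L. Gualtieri, F. Pretorius, U. Sperhake, Comment on ``Kerr black holes as particle accelerators to arbitrarily high energy'', Phys. Rev. Lett. {\bf 103}, 239001 (2009), arXiv:0911.2243.

\bibitem{JacSot} T. Jacobson, T. P. Sotiriou, Spinning black holes as particle accelerators, Phys. Rev. Lett. {\bf 104}, 021101 (2010), arXiv:0911.3363.

\bibitem{GP} A. A. Grib, Yu. V. Pavlov, On the collisions between particles in the vicinity of rotating black holes, JETP Lett. {\bf 92}, 125 (2010), arXiv:1004.0913.

\bibitem{Zasl10} O. B. Zaslavskii, Acceleration of particles as a universal property of rotating black holes, Phys. Rev. D {\bf 82}, 083004 (2010), arXiv:1007.3678.

\bibitem{Zasl11} O. B. Zaslavskii, Acceleration of particles by nonrotating charged black holes?, JETP Lett. {\bf 92}, 571 (2010).

\bibitem{HB} F. Hejda, J. Bi\v c\'ak, Kinematic restrictions on particle collisions near extremal black holes: A unified picture, Phys. Rev. D {\bf 95}, 084055 (2017), arXiv:1612.04959.

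\bibitem{HLZ} F. Hejda, J. P. S. Lemos, O. B. Zaslavskii, Extraction of energy from an extremal rotating electrovacuum black hole: Particle collisions in the equatorial plane, Phys. Rev. D {\bf 105}, 024014 (2022), arXiv:2109.04477.

\bibitem{HBZ} F. Hejda, J. Bi\v c\'ak, O. B. Zaslavskii, Extraction of energy from an extremal rotating electrovacuum black hole: Particle collisions along the axis of symmetry, Phys. Rev. D {\bf 100}, 064041 (2019), arXiv:1904.02035.

\bibitem{HK11b} T. Harada, M. Kimura, Collision of two general geodesic particles around a Kerr black hole, Phys. Rev. D {\bf 83}, 084041 (2011), arXiv:1102.3316.

\bibitem{Carter} B. Carter, Global structure of the Kerr family of gravitational fields, Phys. Rev. {\bf 174}, 1559 (1968).

\bibitem{Liu} C. Liu, S. Chen, J. Jing, Collision of two general geodesic particles around a Kerr-Newman black hole, arXiv:1104.3225.

\bibitem{Yumisaki} H. Yumisaki, Several solutions of the Klein-Gordon equation in Kerr-Newman spacetime and the BSW effect, arXiv:1606.09626.

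\bibitem{Zasl12a} O. B. Zaslavskii, Ultra-high energy collisions of nonequatorial geodesic particles near dirty black holes, J. High Energy Phys. 12 (2012) 032, arXiv:1209.4987.

\bibitem{OZ} H. V. Ovcharenko, O. B. Zaslavskii, Near-horizon behavior of nonequatorial accelerated particle motion and high energy particle collisions, arXiv:2505.09330.

\bibitem{Zasl12b} O. B. Zaslavskii, Circular orbits and acceleration of particles by near-extremal dirty rotating black holes: general approach, Classical Quant. Grav. {\bf 29}, 205004 (2012), arXiv:1201.5351.

\bibitem{HK11a} T. Harada, M. Kimura, Collision of an innermost stable circular orbit particle around a Kerr black hole, Phys. Rev. D {\bf 83}, 024002 (2011), arXiv:1010.0962.

\bibitem{Galajinsky} A. Galajinsky, Near horizon geometry of extremal black holes and Ba\~nados-Silk-West effect, arXiv:1301.1159.

\bibitem{CD} G. Comp\`ere, A. Druart, Near-horizon geodesics of high-spin black holes, Phys. Rev. D {\bf 101}, 084042 (2020).

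\bibitem{KLR} H. K. Kunduri, J. Lucietti, H. S. Reall, Near-horizon symmetries of extremal black holes, Classical Quant. Grav. {\bf 24}, 4169 (2007), arXiv:0705.4214.

\bibitem{KL} H. K. Kunduri, J. Lucietti, Classification of near-horizon geometries of extremal black holes, Living Rev. Relativity {\bf 16}, 8 (2013), arXiv:1306.2517.

\bibitem{Schnittman} J. D. Schnittman, Revised upper limit to energy extraction from a Kerr black hole, Phys. Rev. Lett. {\bf 113}, 261102 (2014), arXiv:1410.6446.

\bibitem{LP} J. Lewandowski, T. Paw\l owski, Extremal isolated horizons: a local uniqueness theorem, Classical Quant. Grav. {\bf 20}, 587 (2003).

\bibitem{CKL} A. Colling, D. Katona, J. Lucietti, Rigidity of the extremal Kerr-Newman horizon, arXiv:2406.07128.

\bibitem{BH15} J. Bi\v c\'ak, F. Hejda, Near-horizon description of extremal magnetized stationary black holes and Meissner effect, Phys. Rev. D {\bf 92}, 104006 (2015), arXiv:1510.01911.

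\bibitem{CCK} M. M. Caldarelli, G. Cognola, D. Klemm, Thermodynamics of Kerr-Newman-AdS black holes and conformal field theories, Classical Quant. Grav. {\bf 17}, 399 (2000).

\bibitem{HKS} G. T. Horowitz, M. Kolanowski, J. E. Santos, Almost all extremal black holes in AdS are singular, J. High Energy Phys. 01 (2023) 162.

\bibitem{TZ} I. V. Tanatarov, O. B. Zaslavskii, Dirty rotating black holes: Regularity conditions on stationary horizons, Phys. Rev. D {\bf 86}, 044019 (2012).

\end{thebibliography}

\end{document}
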